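\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oA}{\otimes_A}

\begin{document}

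\title[Nakayama automorphisms of regular extensions]{Nakayama automorphisms of double Ore extensions and other regular extensions of skew Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an arbitrary skew Calabi-Yau algebra. We prove that every double Ore extension $A_P[y_1,y_2;\varsigma,\nu,\kappa]$ is skew Calabi-Yau, and we determine its Nakayama automorphism. No grading, Koszul or noetherian hypothesis is made, and the tail $\kappa$ is arbitrary. More generally, we determine the Nakayama automorphism of every filtered deformation over $A$ of a twisted tensor product of $A$ with an Artin-Schelter regular algebra. The main tool is a Jacobian for bimodules, whose two blocks are the homological determinant and the skew divergence.
\end{abstract}

\maketitle

\section*{Introduction}

The Nakayama automorphism $\mu_A$ of a skew Calabi-Yau algebra $A$ records how far $A$ is from being Calabi-Yau. Many such algebras are built by adjoining variables, so one wants to know how $\mu_A$ changes in the process. Liu, Wang and Wu \cite{LWW} proved that an Ore extension $A[y;\sigma,\delta]$ with $\sigma$ bijective is again skew Calabi-Yau, and that $y$ is sent to $uy+b$ for some $u,b\in A$. The term $b$ was recognized as a divergence in \cite{LM} for polynomial algebras, and in \cite{SG} for graded extensions of Koszul Artin-Schelter regular (AS-regular) algebras.

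A double Ore extension $B=A_P[y_1,y_2;\varsigma,\nu,\kappa]$, in the sense of Zhang and Zhang \cite{ZZ}, has relations
\begin{equation}\label{eq:DE}
Ya=\varsigma(a)Y+\nu(a)\quad(a\in A),\qquad Y^T\J Y=\kappa_1y_1+\kappa_2y_2+\kappa_0,
\end{equation}
where
$$
Y=\begin{pmatrix}y_1\\y_2\end{pmatrix},\qquad \J=\begin{pmatrix}-p_{11}&-p_{12}\\1&0\end{pmatrix}.
$$
Connected graded double Ore extensions preserve AS-regularity \cite{ZZ}. For graded extensions of a Koszul AS-regular algebra, $\mu_B$ was computed by Zhu, Van Oystaeyen and Zhang \cite{ZVZ} when $\nu=0$ and $\kappa=0$. Cao, Shen and Wang \cite[Theorem 3.6]{CSW} then allowed $\nu\neq0$, by introducing the skew divergence $\dv_\varsigma\nu$. Their theorem is the closest predecessor of this paper. It requires that $A$ be Koszul, that $B$ be graded, and that the tail $\kappa$ vanish.

We remove all three hypotheses. The homological determinant $\hdet\varsigma\in M_{2\times2}(A)$ and the divergence $\dv_\varsigma\nu\in A^{\oplus2}$ are defined below over any skew Calabi-Yau algebra. They agree with those of \cite{CSW} in the graded Koszul case (Proposition \ref{prop:compute}).

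\begin{theorem}[Theorem \ref{thm:double}]
Let $A$ be a skew Calabi-Yau algebra of dimension $d$. Every double Ore extension $B=A_P[y_1,y_2;\varsigma,\nu,\kappa]$ is skew Calabi-Yau of dimension $d+2$, with ${\mu_B}_{\mid A}=\mu_A(\det\varsigma)^{-1}$ and
$$
\mu_B(Y)=-(\J^T)^{-1}\J\big((\hdet\varsigma)Y+\dv_\varsigma\nu\big)+(\J^T)^{-1}\begin{pmatrix}\mu_A(\det\varsigma)^{-1}(\kappa_1)\\ \mu_A(\det\varsigma)^{-1}(\kappa_2)\end{pmatrix}.
$$
\end{theorem}

The restriction to two variables and one quadratic relation can be removed as well. Let $C$ be a connected graded algebra. We call a filtered algebra $B$ an \emph{extension of $A$ by $C$} if $\gr B$ is a twisted tensor product of $A$, placed in degree zero, and $C$ (Definition \ref{def:ext}). Lifting $C$ to a subspace of $B$, we construct a linear map $\Jac:C\to B$, the \emph{Jacobian}. In the situation above it is $\Jac(Y)=(\hdet\varsigma)Y+\dv_\varsigma\nu$. We also obtain an automorphism $\gamma$ of $A$ that generalizes $\det\varsigma$, and an explicit linear map $t:C_1\to A$ that generalizes $(\kappa_1,\kappa_2)$; see \eqref{eq:gamma} and \eqref{eq:tail}.

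\begin{theorem}[Theorem \ref{thm:main}]
Let $A$ be skew Calabi-Yau of dimension $d$, let $C$ be AS-regular of dimension $n$, and let $B$ be an extension of $A$ by $C$. Then $B$ is skew Calabi-Yau of dimension $d+n$, and
$$
{\mu_B}_{\mid A}=\mu_A\gamma^{-1},\qquad \mu_B(y)=\Jac(\mu_C(y))+\mu_A\gamma^{-1}(t(y))\quad(y\in C_1).
$$
If $C$ is lifted to a subalgebra of $B$, then ${\mu_B}_{\mid C}=\Jac\circ\mu_C$.
\end{theorem}

These formulas determine $\mu_B$ if $C$ is generated in degree one or lifts to a subalgebra. In the remaining case we give a finite recursion instead of a closed formula. Example \ref{exa:sharp} shows that the theorem does not extend to arbitrary twisted tensor products of skew Calabi-Yau algebras.

Both theorems rest on a duality result, Theorem \ref{thm:duality}, in which even the leading relations may have coefficients in $A$. It implies that all bijective skew PBW extensions preserve the skew Calabi-Yau property (Corollary \ref{cor:PBW}); see \cite{RS} for the graded quasi-commutative case.

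Several other works are related. Shen, Zhou and Lu \cite{SZL} studied Nakayama automorphisms of certain graded twisted tensor products of noetherian AS-regular algebras by means of the two determinants. PBW deformations over a field are treated in \cite{SL}, smash products and Hopf Galois extensions in \cite{RRZ,Le,Zh}, and Lie-Rinehart algebras in \cite{LL}. In particular, an $A$-valued homological determinant for Hopf actions appears in \cite{Le}. For Koszul $C$, deformations of twisted tensor products are described in \cite{SW}, and Koszul duality over a base ring is developed in \cite{Po}. Our Jacobian comes from the known principle that a Serre or Nakayama functor intertwines left and right duals; see for instance \cite{FSS}.

Section 1 constructs the Jacobian. Section 2 introduces regular extensions, gives a finite relative resolution for them, and proves the duality theorem. Section 3 computes Nakayama automorphisms and gives examples. Two chain-level computations are postponed to Section 4.

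\section{Preliminaries}

We work over an arbitrary field $k$, and $\otimes=\otimes_k$. For an $A$-bimodule $M$, the spaces $\Ext^i_{A^{\mathrm e}}(M,A\otimes A)$ are formed with the outer structure of $A\otimes A$. They are bimodules through the inner structure $a(u\otimes v)b=ub\otimes av$. A \emph{finite resolution} is a bounded resolution by finitely generated projective modules.

\begin{definition}
An algebra $A$ is \emph{twisted Calabi-Yau} of dimension $d$ if the bimodule $A$ has a finite resolution, $\Ext^i_{A^{\mathrm e}}(A,A\otimes A)=0$ for $i\ne d$, and $\Omega_A=\Ext^d_{A^{\mathrm e}}(A,A\otimes A)$ is an invertible bimodule. It is \emph{skew Calabi-Yau} if, in addition, some $e\in\Omega_A$ is a basis of $\Omega_A$ on both sides. We call $e$ a \emph{volume}. The associated \emph{Nakayama automorphism} is defined by $ea=\mu_A(a)e$.
\end{definition}

A skew Calabi-Yau algebra will always come with a fixed volume. Another choice changes $\mu_A$ by an inner automorphism. For a connected graded algebra we take the volume homogeneous, and then $\mu_A$ is the unique graded Nakayama automorphism.

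A connected graded algebra $C$ is \emph{AS-regular} of dimension $n$ if it has global dimension $n$ and $\uExt^*_C(k,C)$ is one-dimensional and lies in cohomological degree $n$. No growth condition is imposed. The space $T_i=\Tor^C_i(k,k)$ is the homology of the bar complex $C_+^{\otimes\bullet}$, with differential
$$
\beta=\sum_{q=1}^{i-1}(-1)^qd_q:C_+^{\otimes i}\to C_+^{\otimes i-1},
$$
where $d_q$ multiplies the factors in positions $q$ and $q+1$. We use the following facts.

\begin{theorem}\label{thm:AS}
Let $C$ be AS-regular of dimension $n$.
\begin{enumerate}
\item \cite[Proposition 3.1]{SZ} The left and right trivial modules have finite graded free resolutions. There is an integer $\ell$ such that, on either side, $\uExt^*_C(k,C)$ lies in internal degree $-\ell$. The space $T_n$ is one-dimensional of degree $\ell$, and $T_i$ lies in degrees less than $\ell$ for $i<n$.
\item \cite[Corollary D]{LPWZ} The Ext-algebra of $C$ is Frobenius. Dually, the map $T_n\to T_{n-i}\otimes T_i$ induced by deconcatenation sends a generator to a nondegenerate tensor.
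\end{enumerate}
\end{theorem}

\subsection{Notations}
An $A$-bimodule is \emph{admissible} if it is finitely generated projective on each side. Admissible bimodules are closed under extensions and under $\oA$. The left and right duals of $M$ are the bimodules
\begin{align*}
M^l&=\Hom({}_AM,{}_AA),&(a\lambda b)(m)&=\lambda(ma)b,\\
M^r&=\Hom(M_A,A_A),&(a\rho b)(m)&=a\rho(bm).
\end{align*}
For admissible $M,N$, we identify $N^l\oA M^l=(M\oA N)^l$ and $N^r\oA M^r=(M\oA N)^r$ by
$$
(\lambda'\lambda)(m\otimes x)=\lambda(m\lambda'(x)),\qquad(\rho'\rho)(m\otimes x)=\rho'(\rho(m)x).
$$

A \emph{frame} of a bimodule $M$ is a finite-dimensional subspace $V$ such that $A\otimes V\to M$ is bijective. A morphism of framed bimodules is a bimodule map that sends frame into frame. Let $(v_i)$ be a basis of $V$, and let $\lambda_i\in M^l$ be the coordinate maps. They span a copy of $V^*$, and $M^l=V^*\otimes A$. Write
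$$
v_ia=\sum\nolimits_j\sigma_{ij}(a)v_j,\qquad\text{so that}\qquad a\lambda_j=\sum\nolimits_i\lambda_i\sigma_{ij}(a).
$$
Regard $\sigma=(\sigma_{ij})$ as a matrix over $\End_k(A)$. We follow the terminology of \cite{ZZ,CSW}.
\begin{itemize}
\item $V$, or $\sigma$, is \emph{invertible} if the matrix $\sigma^T$ has an inverse. This means that $(v_i)$ is also a right basis of $M$.
\item $V$, or $\sigma$, is \emph{$T$-invertible} if the matrix $\sigma$ has an inverse, written $\sigma^{-T}$. This means that $(\lambda_i)$ is also a left basis of $M^l$.
\end{itemize}
In the second case
\begin{equation}\label{eq:move}
\lambda_ja=\sum\nolimits_i\sigma^{-T}_{ij}(a)\lambda_i .
\end{equation}

\begin{lemma}\label{lem:T}
Among framed bimodules, the $T$-invertible ones are closed under kernels, cokernels, direct summands, extensions and tensor products.
\end{lemma}
\begin{proof}
The map $A\otimes V^*\to M^l=V^*\otimes A$ is a natural transformation between exact contravariant functors, and $T$-invertibility says that it is bijective. This gives the first four assertions. If $(M,V)$ and $(N,V')$ are $T$-invertible, then $N^l\oA M^l=N^l\otimes V^*=A\otimes V'^*\otimes V^*$, which gives the last one.
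\end{proof}

\subsection{Jacobian, homological determinant and skew divergence}
Let $A$ be twisted Calabi-Yau of dimension $d$. Write $\Omega=\Omega_A$ and $D(M)=\Ext^d_{A^{\mathrm e}}(M,A\otimes A)$.

Let $\cP\to N$ be a projective bimodule resolution, and let $M$ be admissible. Then $M\oA\cP$ and $\cP\oA M$ are projective resolutions of $M\oA N$ and $N\oA M$. For $f$ in $\cP^\vee=\Hom_{A^{\mathrm e}}(\cP,A\otimes A)$, write $f(p)=f'(p)\otimes f''(p)$, with summation understood. For $\lambda\in M^l$ and $\rho\in M^r$, put
\begin{equation}\label{eq:products}
(f\lambda)(m\otimes p)=\lambda(mf'(p))\otimes f''(p),\qquad(\rho f)(p\otimes m)=f'(p)\otimes\rho(f''(p)m).
\end{equation}
These formulas induce natural bimodule maps
$$
D(N)\oA M^l\to D(M\oA N),\qquad M^r\oA D(N)\to D(N\oA M).
$$
It is immediate from \eqref{eq:products} that $(\xi\lambda')\lambda=\xi(\lambda'\lambda)$, $\rho'(\rho\xi)=(\rho'\rho)\xi$ and $(\rho\xi)\lambda=\rho(\xi\lambda)$.

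\begin{lemma}\label{lem:D}
An admissible bimodule $M$ has a finite resolution, and $\Ext^i_{A^{\mathrm e}}(M,A\otimes A)=0$ for $i\neq d$. The maps $\Omega\oA M^l\to D(M)\leftarrow M^r\oA\Omega$ are isomorphisms.
\end{lemma}
\begin{proof}
Let $\cP\to A$ be a finite resolution. Then $M\oA\cP$ and $\cP\oA M$ are finite resolutions of $M$. The maps $\cP^\vee\oA M^l\to(M\oA\cP)^\vee$ and $M^r\oA\cP^\vee\to(\cP\oA M)^\vee$ are isomorphisms, as one sees on the free bimodule $A\otimes A$. On either side, $\cP^\vee$ is a bounded complex of projective modules whose only cohomology $\Omega$ is projective. So it is homotopy equivalent to $\Omega[-d]$ on either side, and the lemma follows.
\end{proof}

Choose $m_i\in M$ and $\rho_i\in M^r$ with $m=\sum_im_i\rho_i(m)$ for all $m\in M$. The element $\sum_im_i\otimes\rho_i$ corresponds to the identity under $M\oA M^r=\End(M_A)$. So it is independent of choices and commutes with $A$. For $e\in\Omega$, define
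$$
\Theta_M(e)=\sum\nolimits_im_i\otimes\rho_ie\ \in\ M\oA D(M)=M\oA\Omega\oA M^l.
$$
For a map $\varphi:M\to N$ of admissible bimodules we have
\begin{equation}\label{eq:natural}
(\varphi\otimes\id)\Theta_M(e)=(\id\otimes D(\varphi))\Theta_N(e),
\end{equation}
because both sides come from the element $\varphi$ of $\Hom(M_A,N_A)=N\oA M^r$.

\begin{definition}
Let $A$ be skew Calabi-Yau with volume $e$, and let $M$ be admissible with a $T$-invertible frame $V$. Then $(e\lambda_j)$ is a left basis of $D(M)$. The \emph{Jacobian} is the linear map $\Jac:V\to M$ defined by
$$
\Theta_M(e)=\sum\nolimits_j\Jac(v_j)\otimes e\lambda_j .
$$
\end{definition}

\begin{lemma}\label{lem:Jac}
The Jacobian commutes with morphisms of framed bimodules. It satisfies $\Jac(1)=1$ on $A$, and $\Jac(v\otimes v')=\Jac(v)\otimes\Jac(v')$ on $M\oA N$.
\end{lemma}
\begin{proof}
A morphism of framed bimodules has a scalar matrix, so the first claim follows from \eqref{eq:natural}. The second holds because $\Theta_A(e)=1\otimes e$.

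For the third, let $(n_h,\rho'_h)$ be right dual bases of $N$. Then $(m_i\otimes n_h,\rho'_h\rho_i)$ are right dual bases of $M\oA N$. The map $\xi\mapsto\sum_hn_h\otimes\rho_h'\xi$ on $D(M)$ is left $A$-linear and sends $e\lambda$ to $\Theta_N(e)\lambda$. Applying it to the second factor of $\Theta_M(e)$ gives
\[
\Theta_{M\oA N}(e)=\sum\nolimits_j\Jac(v_j)\otimes\Theta_N(e)\lambda_j=\sum\nolimits_{j,s}\Jac(v_j)\otimes\Jac(v'_s)\otimes e\lambda'_s\lambda_j.\qedhere
\]
\end{proof}

Let $\varsigma:A\to M_{m\times m}(A)$ be an invertible and $T$-invertible algebra homomorphism, and let $\nu:A\to A^{\oplus m}$ be a $\varsigma$-derivation. Put $Y=(y_1,\dots,y_m)^T$. The rule $Ya=\varsigma(a)Y+\nu(a)$ makes $A\oplus Ay_1\oplus\dots\oplus Ay_m$ an admissible bimodule. By Lemma \ref{lem:T}, the elements $y_0=1,y_1,\dots,y_m$ span a $T$-invertible frame.

\begin{definition}\label{def:hdet}
The \emph{homological determinant} $\hdet\varsigma\in M_{m\times m}(A)$ and the \emph{skew divergence} $\dv_\varsigma\nu\in A^{\oplus m}$ are defined by
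$$
\Jac(Y)=(\hdet\varsigma)Y+\dv_\varsigma\nu .
$$
\end{definition}

Passing to the quotient by $A$, Lemma \ref{lem:Jac} shows that $\hdet\varsigma$ does not depend on $\nu$. The next result, proved in Section \ref{sec:proofs}, shows how to compute these invariants. Part (a) applies, for instance, to every AS-regular algebra $A$, and $M$ need not be graded.

\begin{proposition}\label{prop:compute}
\begin{enumerate}
\item Suppose that $A$ has a finite resolution $\cP$ of length $d$ with $\cP_d=A\otimes A$, and that the identity of $A\otimes A$ represents $e$. Let $\Xi:M\oA\cP\to\cP\oA M$ lift $\id_M$, and write $\Xi_d(v_j\otimes1)=\sum_pa_{jp}\otimes m_{jp}\in A\otimes M$. Then
$$
\Jac(v_i)=\sum\nolimits_{j,p}m_{jp}\,\mu_A\big(\sigma^{-T}_{ij}(a_{jp})\big).
$$
\item For a graded double Ore extension $A_P[y_1,y_2;\varsigma,\nu]$ of a Koszul AS-regular algebra, Definition \ref{def:hdet} gives the homological determinant and the $\varsigma$-divergence of \cite{CSW}.
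\end{enumerate}
\end{proposition}

\section{Regular extensions of twisted Calabi-Yau algebras}

In this section $B$ is an algebra with an exhaustive algebra filtration $A=F_0\subseteq F_1\subseteq\cdots$, and $F_j=0$ for $j<0$. Put $G=\gr B$, and regard $A=G/G_+$ as a graded $G$-bimodule.

\subsection{Regular extensions}
The following relative form of AS-regularity is in the spirit of \cite{MM} and \cite[Theorem 0.4]{ZZ}.

\begin{definition}
We call $B$ a \emph{regular extension of $A$ of type $(n,\ell)$} if the following hold.
\begin{enumerate}
\item[(R1)] Every $G_j$ is an admissible $A$-bimodule.
\item[(R2)] $\Tor_i^G(A,A)_j=0$ if $j>\ell$, and also if $j=\ell$ and $i\neq n$. The $A$-bimodule $L=\Tor^G_n(A,A)_\ell$ is invertible.
\item[(R3)] On either side, $\uExt^*_G(A,G)$ lies in internal degree $-\ell$.
\end{enumerate}
\end{definition}

Under (R1), the bar complex $(G_+^{\oA\bullet},\beta)$ computes $\Tor^G(A,A)$. If $L$ has a two-sided basis $w$, we define an automorphism $\gamma$ of $A$ by
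\begin{equation}\label{eq:gamma}
wa=\gamma(a)w .
\end{equation}

\begin{definition}\label{def:ext}
Let $C$ be a connected graded algebra. We call $B$ an \emph{extension of $A$ by $C$} if $C$ is a graded subalgebra of $G$ and both multiplication maps $A\otimes C\to G\leftarrow C\otimes A$ are bijective.
\end{definition}

For such an extension we fix linear liftings $C_j\to F_j$ with $1\mapsto1$, and so regard $C$ as a subspace of $B$. Then $F_j=A\otimes C_{\le j}=C_{\le j}\otimes A$. The case where $C$ is a subalgebra of $B$ is that of a twisted tensor product whose twisting map restricts to bijections $C_{\le j}\otimes A\to A\otimes C_{\le j}$.

\begin{proposition}\label{prop:ext}
Let $B$ be an extension of $A$ by an AS-regular algebra $C$, with $n,\ell$ as in Theorem \ref{thm:AS}.
\begin{enumerate}
\item $B$ is regular of type $(n,\ell)$, and a generator $w$ of $T_n$ is a two-sided basis of $L$.
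\item The frames $C_j\subseteq G_j$ and $C_{\le j}\subseteq F_j$ are $T$-invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Each $C_j$ is finite-dimensional, so (R1) holds. As complexes, $G_+^{\oA\bullet}=A\otimes C_+^{\otimes\bullet}=C_+^{\otimes\bullet}\otimes A$. Hence $T_i$ is an invertible frame of $\Tor_i^G(A,A)$, and (R2) follows from Theorem \ref{thm:AS}(a). Since $G$ is free over $C$ on each side and $A=G\otimes_Ck$, we have
$$
\uExt^*_G(A,G)=\uExt^*_C(k,G)=\uExt^*_C(k,C)\otimes A.
$$
Together with the same argument on the other side, this gives (R3).

(b) Deconcatenation gives a bimodule map
$$
L\to\Tor_{n-i}^G(A,A)\oA\Tor_i^G(A,A).
$$
By Theorem \ref{thm:AS}(b), it sends $w$ to $\sum_pu_p\otimes v_p$ for some bases $(u_p)$ of $T_{n-i}$ and $(v_p)$ of $T_i$. Let $\sigma'$ and $\sigma$ be the matrices of these two frames. The image of \eqref{eq:gamma} reads $\sum_p\sigma'_{pq}\sigma_{pr}=\delta_{qr}\gamma$, that is, $\sigma'^T\sigma=\gamma I$. Both $\sigma'^T$ and $\gamma$ have inverses, so $\sigma$ has one. Thus $T_i$ is $T$-invertible, and so are its homogeneous components.

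We now use induction on $j\geq1$. Let $N_j$ be the cokernel of $\beta:(C_+^{\otimes3})_j\to(C_+^{\otimes2})_j$. Only components of $C$ of degree less than $j$ occur here, so $N_j$ is $T$-invertible by Lemma \ref{lem:T}. The same lemma, applied to the exact sequence of frames
$$
0\to(T_2)_j\to N_j\to C_j\to(T_1)_j\to0,
$$
shows that $C_j$ is $T$-invertible. Finally, $F_j$ is an iterated extension of $G_0,\dots,G_j$.
\end{proof}

\begin{example}\label{exa:double}
Recall from \cite[Definition 1.3]{ZZ} that a double Ore extension $B$ of $A$ has the relations \eqref{eq:DE} and the left $A$-basis $\{y_1^ay_2^b\}$. It also satisfies the mirror conditions: $\{y_2^ay_1^b\}$ is a right basis, $F_1=A+Ay_1+Ay_2$ equals $A+y_1A+y_2A$, and $y_1y_2\in ky_2y_1+ky_1^2+F_1$. These conditions force $p_{12}\ne0$ \cite[Remark 1.4]{ZZ}.

Put $F_j=F_1^j$. Rewriting words by the relations shows that the monomials with $a+b\le j$ in the two bases are a left and a right basis of $F_j$, respectively. So the classes of $y_1,y_2$ in $G$ generate a copy of
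$$
C=k\langle y_1,y_2\rangle/(Y^T\J Y),
$$
and $B$ is an extension of $A$ by $C$ (compare \cite[Section 7]{SW}). The algebra $C$ is AS-regular with $n=\ell=2$, and we may take $w=\sum_{i,j}\J_{ij}\,y_i\otimes y_j$. The coefficient of $y_2\otimes y_1$ in \eqref{eq:gamma} gives
$$
\gamma=\varsigma_{22}\varsigma_{11}-p_{12}\varsigma_{12}\varsigma_{21}-p_{11}\varsigma_{12}\varsigma_{11}=\det\varsigma .
$$
The homomorphism $\varsigma$ is invertible, and it is $T$-invertible by Proposition \ref{prop:ext}(b).
\end{example}

\subsection{A finite relative resolution}
Let $B$ be regular of type $(n,\ell)$. Give the tensor powers of $B$ and $B/A$ the tensor product filtrations, and put
$$
\widetilde K_i=F_\ell(B^{\oA i}),\qquad K_i=F_\ell\big((B/A)^{\oA i}\big).
$$
By (R1), the filtration of $B$ splits on each side, so taking $\gr$ commutes with these tensor products. In particular,
$$
K_{i,j}:=F_jK_i/F_{j-1}K_i=(G_+^{\oA i})_j\qquad(j\le\ell).
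$$
The bimodules $\widetilde K_i$ and $K_i$ are admissible, and $K_i=0$ for $i>\ell$.

\begin{lemma}\label{lem:res}
The subcomplex $B\oA K_\bullet\oA B$ of the normalized bar resolution of $B$ over $A$ is a resolution of $B$. Moreover, $G\oA\gr K_\bullet$ is a finite resolution of the left $G$-module $A$.
\end{lemma}
\begin{proof}
Filter the bar resolution by the subcomplexes $B\oA F_j((B/A)^{\oA\bullet})\oA B$. The two outer terms of the differential lower this filtration. So the $j$-th quotient is $B\oA(G_+^{\oA\bullet})_j\oA B$ with differential $\beta$. It is acyclic for $j>\ell$, by (R2) and the flatness of $B$ over $A$. This proves the first claim. For the second, apply the first to $G$. The resulting resolution splits as a complex of right $G$-modules, so it stays exact under $-\otimes_GA$.
\end{proof}

From now on $A$ is twisted Calabi-Yau of dimension $d$. Put
$$
X^i=\Hom({}_AK_i,{}_AB)=K_i^l\oA B,\qquad Q^i=B\oA D(K_i)\oA B=B\oA\Omega\oA X^i .
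$$
We write $b\,e\,f$ for $b\otimes e\otimes f\in Q^i$. We view $f\in X^i$ as a map on $\widetilde K_i$ that kills the tensors with an entry in $A$.

Fix a left $A$-linear retraction $\lambda_0:F_\ell\to A$. For $f\in X^i$ and $\chi\in F_\ell^l$, define maps on $\widetilde K_{i+1}$ by
\begin{align*}
(\chi f)(x)&=f\big(b_1\otimes\dots\otimes b_i\chi(b_{i+1})\big),\\
(\partial_0f)(x)&=b_1f(b_2\otimes\dots\otimes b_{i+1})+\sum_{q=1}^i(-1)^qf(d_qx)+(-1)^{i+1}(\lambda_0f)(x),
\end{align*}
where $x=b_1\otimes\dots\otimes b_{i+1}$ and $d_q$ uses the product of $B$. The usual cancellation of adjacent terms gives $\partial_0f\in X^{i+1}$. Also $\chi f\in X^{i+1}$ if $\chi(A)=0$.

For $e\in\Omega$, equation \eqref{eq:natural} for the inclusion $A\subseteq F_\ell$ allows us to write
\begin{equation}\label{eq:Theta}
\Theta_{F_\ell}(e)=1\otimes e\lambda_0+\sum\nolimits_\alpha u_\alpha\otimes e_\alpha\chi_\alpha,\qquad\chi_\alpha(A)=0,
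\end{equation}
with $u_\alpha\in F_\ell$, $e_\alpha\in\Omega$ and $\chi_\alpha\in F_\ell^l$. The next lemma is proved in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:Q}
The bimodule $B$ has a finite resolution. As $B$-bimodules, $\Ext^{d+i}_{B^{\mathrm e}}(B,B\otimes B)\cong H^i(Q,\partial)$ for all $i\in\mathbb Z$, where for $f\in X^i$
\begin{equation}\label{eq:diff}
\partial(b\,e\,f)=b\,e\,(\partial_0f)+(-1)^{i+1}\sum\nolimits_\alpha bu_\alpha\,e_\alpha\,(\chi_\alpha f).
\end{equation}
\end{lemma}

\subsection{Duality}

\begin{theorem}\label{thm:duality}
Let $B$ be a regular extension of type $(n,\ell)$ of a twisted Calabi-Yau algebra $A$ of dimension $d$.
\begin{enumerate}
\item $B$ is twisted Calabi-Yau of dimension $d+n$. There is an $A$-bimodule map from $U=\Omega_A\oA L^l$ to $\Omega_B$ which induces isomorphisms $B\oA U\cong\Omega_B\cong U\oA B$.
\item Suppose that $A$ has a volume $e$ and that $L$ has a two-sided basis $w$. Define $w^*\in L^l$ by $w^*(w)=1$. Then the image $\epsilon$ of $e\otimes w^*$ is a volume of $B$, and ${\mu_B}_{\mid A}=\mu_A\gamma^{-1}$.
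\end{enumerate}
\end{theorem}
\begin{proof}
(a) Put
$$
F_pX^i=\{f\mid f(F_jK_i)\subseteq F_{j+p}\text{ for all }j\},\qquad F_pQ=B\oA\Omega\oA F_pX.
$$
These filtrations are exhaustive and vanish for $p<-\ell$. The filtrations of $K_i$ and $B$ split on the left, so $\gr X=\Hom({}_A\gr K,{}_AG)$.

The map $\partial_0$ preserves the filtration. The terms involving $\lambda_0f$ and $\chi_\alpha f$ lose at least one degree on tensors whose entries have positive degree. Hence $\partial$ induces $\id\otimes\id\otimes\partial_G$ on $\gr Q=B\oA\Omega\oA\gr X$, where
$$
(\partial_Gf)(g_1\otimes\dots\otimes g_{i+1})=g_1f(g_2\otimes\dots\otimes g_{i+1})+f\beta(g_1\otimes\dots\otimes g_{i+1}).
$$
By Lemma \ref{lem:res}, $(\gr X,\partial_G)$ computes $\uExt^*_G(A,G)$. By (R3) and flatness, $\gr_pQ$ is therefore acyclic for $p>-\ell$. So $F_{-\ell}Q\to Q$ is a quasi-isomorphism.

We have $F_{-\ell}X^i=K_{i,\ell}^l$. Let
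$$
Z^i=D(K_{i,\ell})=\Omega\oA K_{i,\ell}^l\subseteq D(K_i).
$$
By \eqref{eq:diff}, $Z$ is a subcomplex of $Q$ with differential $D(\beta)$, and $F_{-\ell}Q=B\oA Z$. Thus $B\oA Z\to Q$ is a quasi-isomorphism.

The hypotheses are left-right symmetric. So are the complex $Q$, which is the dual of the resolution in Lemma \ref{lem:res}, and the inclusion $Z\subseteq Q$: passing to opposite algebras only changes the signs of the differentials. Therefore $Z\oA B\to Q$ is a quasi-isomorphism too.

By (R2), $K_{\bullet,\ell}$ is a bounded complex of projective left modules whose only homology is the projective module $L$ in degree $n$. So the only cohomology of $Z$ is $H^n(Z)=U$, the identification being evaluation of cocycles on cycles. Hence $H^i(Q)=0$ for $i\neq n$, and $B\oA U\cong H^n(Q)\cong U\oA B$.

The first isomorphism shows that $\Omega_B$ is a left progenerator. The second shows that its endomorphisms, which form the space $\Hom({}_AU,{}_AU\oA B)\cong B$, are exactly the right multiplications by elements of $B$. So $\Omega_B$ is invertible.

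(b) We have $aw^*=w^*\gamma(a)$. So $e\otimes w^*$ is a two-sided basis of $U$, and $\epsilon a=\mu_A\gamma^{-1}(a)\epsilon$. Now apply (a).
\end{proof}

\section{Nakayama automorphisms of regular extensions}

In this section $A$ is skew Calabi-Yau of dimension $d$ with volume $e$. We keep the hypotheses of Theorem \ref{thm:duality}(b), and $\mu_B$ is the Nakayama automorphism attached to $\epsilon$. We also write $w$ for a cycle in $K_{n,\ell}$ that represents $w$, and for a lift of this cycle to $\widetilde K_n$. By the proof above,
\begin{equation}\label{eq:class}
[e\,\phi]=\epsilon\,\phi(w)\quad\text{in }H^n(Q),\text{ for every cocycle }\phi\in K_{n,\ell}^l .
\end{equation}

\subsection{An identity in degree one}
Call $\psi\in K_{n-1}^l$ a \emph{test form} if it vanishes on $F_{\ell-2}K_{n-1}$ and the induced map $\bar\psi:K_{n-1,\ell-1}\to A$ satisfies $\bar\psi\beta=0$.

Suppose that $y_0=1,y_1,\dots,y_m$, with $m\ge1$, is a basis of a $T$-invertible frame of $F_1$. Extend its coordinate maps to left $A$-linear maps $\lambda_0,\dots,\lambda_m$ on $F_\ell$, and use this $\lambda_0$ to define $\partial_0$.

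\begin{lemma}\label{lem:one}
For every test form $\psi$, the element $(\partial_0\psi)(w)$ lies in $F_1$, and
\begin{equation}\label{eq:one}
\mu_B\big((\partial_0\psi)(w)\big)=(-1)^{n-1}\sum_{j=1}^m\Jac(y_j)\,\mu_A\gamma^{-1}\big((\lambda_j\psi)(w)\big).
\end{equation}
Every class in $F_1/A$ contains an element $(\partial_0\psi)(w)$. So \eqref{eq:one} determines $\mu_B$ on $F_1$.
\end{lemma}
\begin{proof}
By \eqref{eq:natural} for the inclusion $F_1\subseteq F_\ell$, the element $\Theta_{F_\ell}(e)$ is the sum of $\sum_{j=0}^m\Jac(y_j)\otimes e\lambda_j$ and of terms $u\otimes e\chi$ with $\chi(F_1)=0$. For such $\chi$ we have $\chi\psi=0$, because $\psi$ kills $F_{\ell-2}K_{n-1}$.

For the same reason, the first term $b_1\psi(b_2\otimes\dots\otimes b_n)$ of $\partial_0\psi$ takes values in $F_1$. The other terms take values in $A$. So $\partial_0\psi=\phi_0+\sum_{j\ge1}(\psi\lambda_j)y_j$ for some $\phi_0\in K_n^l$, and \eqref{eq:diff} becomes
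\begin{equation}\label{eq:boundary}
\partial(e\,\psi)=e\,\phi_0+\sum_{j=1}^me\,(\psi\lambda_j)\,y_j+(-1)^n\sum_{j=1}^m\Jac(y_j)\,e\,(\lambda_j\psi).
\end{equation}

Consider a tensor of total degree at most $\ell-1$ whose $n$ entries have positive degree. The two outer terms of $\partial_0\psi$ vanish on it, and so does $\lambda_j\psi$. The inner terms add up to zero since $\bar\psi\beta=0$. So $\phi_0$, $\psi\lambda_j$ and $\lambda_j\psi$, for $j\geq1$, belong to $K_{n,\ell}^l$.

The maps $\psi\lambda_j$ and $\lambda_j\psi$ are cocycles there. Indeed, they vanish unless the first, respectively last, entry has degree one. This kills the first, respectively last, term of $\beta$, and the sum of the remaining terms is killed because $\bar\psi\beta=0$. Since $\partial^2=0$, equation \eqref{eq:boundary} shows that $\phi_0$ is a cocycle as well. Taking classes in \eqref{eq:boundary} and using \eqref{eq:class}, we get
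$$
0=\epsilon\,(\partial_0\psi)(w)+(-1)^n\sum_{j=1}^m\Jac(y_j)\,\epsilon\,(\lambda_j\psi)(w).
$$
This is \eqref{eq:one}.

Now let $g\in G_1$, and choose a cocycle $z\in K_{n,\ell}^l$ with $z(w)=1$. Then $zg$ is a cocycle of degree $1-\ell$ in $\gr X$. By (R3), $zg=\partial_G(\bar\psi+f)$ for some $\bar\psi:K_{n-1,\ell-1}\to A$ and $f:K_{n-1,\ell}\to G_1$. Restriction to $K_{n,\ell-1}$ gives $\bar\psi\beta=0$, and evaluation at the cycle $w$ gives $g=(\id\otimes\bar\psi)(w)$. So any left $A$-linear extension $\psi$ of $\bar\psi$ from $F_{\ell-1}K_{n-1}$ to $K_{n-1}$ is a test form for which $(\partial_0\psi)(w)$ has class $g$.
\end{proof}

\subsection{Nakayama automorphisms}
Let $B$ be an extension of $A$ by an AS-regular algebra $C$. By Proposition \ref{prop:ext}(b) and Lemma \ref{lem:Jac}, the Jacobians of the frames $C_{\le j}\subseteq F_j$ combine to a linear map
$$
\Jac:C\to B .
$$
We take $w\in(C_+^{\otimes n})_\ell$. Let $c_0=1,c_1,c_2,\dots$ be a homogeneous basis of $C_{\le\ell}$, with coordinate maps $\lambda_j\in F_\ell^l$. Then \eqref{eq:diff} reads
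\begin{equation}\label{eq:diffC}
\partial(b\,e\,f)=b\,e\,(\partial_0f)+(-1)^{i+1}\sum\nolimits_{j\ge1}b\Jac(c_j)\,e\,(\lambda_jf).
\end{equation}

The algebra $C$ is itself an extension of $k$ by $C$, with $\Jac=\id$. We denote the corresponding objects by
$$
X_C^i=\Hom_k\big((C_+^{\otimes i})_{\le\ell},C\big),\qquad Q_C=C\otimes X_C,\qquad\epsilon_C\in H^n(Q_C),
$$
and we write $\partial_C$ for the map $\partial_0$ on $X_C$. Each $f\in X_C^i$ has a unique left $A$-linear extension $\hat f\in X^i$.

Let $y\in C_1$. By the last assertion of Lemma \ref{lem:one}, applied to $k\subseteq C$, there is a linear form $\psi_y$ on $(C_+^{\otimes n-1})_{\ell-1}$, extended by zero to the other degrees, with $\psi_y\beta=0$ and $(\id\otimes\psi_y)(w)=y$. The \emph{tail} of $y$ is
\begin{equation}\label{eq:tail}
t(y)=\sum_{q=1}^{n-1}(-1)^{q-1}\hat\psi_y(d_qw)\in A,
\end{equation}
where $d_q$ uses the product of $B$. Part (b) below shows that it does not depend on $\psi_y$ or $w$.

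Finally, $(X_C,\partial_C)$ computes $\uExt_C^*(k,C)$. So we can choose a cocycle $z\in X_C^n$ of degree $-\ell$ with $z(w)=1$, and degree-preserving maps $h:X_C^i\to X_C^{i-1}$, such that $h(z)=0$ and $\id-\partial_Ch-h\partial_C$ is a projection onto $kz$. These choices depend only on $C$.

\begin{theorem}\label{thm:main}
Let $A$ be skew Calabi-Yau of dimension $d$, let $C$ be AS-regular of dimension $n$, and let $B$ be an extension of $A$ by $C$.
\begin{enumerate}
\item $B$ is skew Calabi-Yau of dimension $d+n$, and ${\mu_B}_{\mid A}=\mu_A\gamma^{-1}$.
\item For $y\in C_1$, we have $\mu_B(y)=\Jac(\mu_C(y))+\mu_A\gamma^{-1}(t(y))$.
\item If $C$ is a subalgebra of $B$, with its given product, then $\Jac:C\to B$ is an algebra homomorphism and ${\mu_B}_{\mid C}=\Jac\circ\mu_C$.
\item In general, $H(b\,e\,\hat f)=b\,e\,\widehat{h(f)}$ defines an operator on $Q$, and for all $b\in F_j$
$$
\mu_B(b)\,e\,\hat z=(\id-\partial H)^{j+1}(e\,\hat z\,b).
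$$
\end{enumerate}
\end{theorem}
\begin{proof}
(a) This follows from Proposition \ref{prop:ext} and Theorem \ref{thm:duality}.

(b) The map $\hat\psi_y$ is a test form. Since $\lambda_0(C_+)=0$, we have $(\partial_0\hat\psi_y)(w)=y-t(y)$. The scalars $(\lambda_j\hat\psi_y)(w)$ are the coordinates of $(\psi_y\otimes\id)(w)\in C_1$. So Lemma \ref{lem:one} gives
$$
\mu_B\big(y-t(y)\big)=(-1)^{n-1}\Jac\big((\psi_y\otimes\id)(w)\big).
$$
For the extension $k\subseteq C$ the tail vanishes, and the same identity reads
\begin{equation}\label{eq:muC}
\mu_C(y)=(-1)^{n-1}(\psi_y\otimes\id)(w).
\end{equation}
The two identities and (a) prove (b).

(c) The product $F_i\oA F_j\to F_{i+j}$ is now a morphism of framed bimodules. So $\Jac$ is an algebra homomorphism by Lemma \ref{lem:Jac}. Define
$$
\Phi:Q_C\to Q,\qquad\Phi(c\otimes f)=\Jac(c)\,e\,\hat f .
$$
We have $\partial_0\hat f=\widehat{\partial_Cf}$ and $\lambda_j\hat f=\widehat{\lambda_jf}$ for $j\ge1$, since in each case both sides are left $A$-linear and agree on tensors with entries in $C$. As $\Jac(cc_j)=\Jac(c)\Jac(c_j)$, formula \eqref{eq:diffC} shows that $\Phi$ is a chain map.

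Moreover, $\Phi(c\,x\,c')=\Jac(c)\Phi(x)c'$ for $c,c'\in C$ and $x\in Q_C$. By \eqref{eq:class}, $\Phi$ sends $\epsilon_C=[z]$ to $[e\,\hat z]=\epsilon$. Hence
$$
\epsilon\,c=\Phi(\epsilon_Cc)=\Phi(\mu_C(c)\epsilon_C)=\Jac(\mu_C(c))\,\epsilon .
$$

(d) We have $\gr X^i=(\gr K_i)^l\otimes C$. The frames $(C_+^{\otimes i})_j$ are $T$-invertible, so $A\otimes X_C\to\gr X$ is bijective. Therefore $b\otimes f\mapsto b\,e\,\hat f$ identifies $B\otimes(X_C)_{\le p}$ with $F_pQ$ for every $p$. In particular $H$ is well defined. Under this identification $\gr\partial=\id\otimes\partial_C$.

The operator $\pi=\id-\partial H-H\partial$ is left $B$-linear and fixes $e\,\hat z$. By the choice of $h$, it maps $F_pQ$ into $F_{p-1}Q+Be\,\hat z$. The cocycle $e\,\hat z\,b$ lies in $F_{j-\ell}Q$, and $F_{-\ell-1}Q=0$. So $\pi^{j+1}(e\,\hat z\,b)=b'e\,\hat z$ for some $b'\in B$. On cocycles $\pi$ equals $\id-\partial H$ and does not change the class. Hence $\epsilon b=b'\epsilon$, that is, $b'=\mu_B(b)$.
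\end{proof}

For $C=k[y]$ we get $\mu_B(y)=(\hdet\sigma)y+\dv_\sigma\delta$ for every Ore extension $A[y;\sigma,\delta]$ with $\sigma$ bijective. This identifies the two coefficients in the theorem of \cite{LWW}. For two variables we get the following.

\begin{theorem}\label{thm:double}
Let $A$ be skew Calabi-Yau of dimension $d$, and let $B=A_P[y_1,y_2;\varsigma,\nu,\kappa]$ be a double Ore extension. Then $B$ is skew Calabi-Yau of dimension $d+2$, with ${\mu_B}_{\mid A}=\mu_A(\det\varsigma)^{-1}$ and
$$
\mu_B(Y)=-(\J^T)^{-1}\J\big((\hdet\varsigma)Y+\dv_\varsigma\nu\big)+(\J^T)^{-1}\begin{pmatrix}\mu_A(\det\varsigma)^{-1}(\kappa_1)\\ \mu_A(\det\varsigma)^{-1}(\kappa_2)\end{pmatrix}.
$$
\end{theorem}
\begin{proof}
By Example \ref{exa:double}, Theorem \ref{thm:main} applies with $\gamma=\det\varsigma$ and $w=\sum\J_{ij}\,y_i\otimes y_j$. For $y=(\J^TY)_s$ we may take $\psi_y=y_s^*$. Then $\mu_C(y)=-(\J Y)_s$ by \eqref{eq:muC}. Since $d_1w=\kappa_1y_1+\kappa_2y_2+\kappa_0$, we have $t(y)=\kappa_s$. So Theorem \ref{thm:main}(b) gives
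$$
\J^T\mu_B(Y)=-\J\Jac(Y)+\big(\mu_B(\kappa_1),\mu_B(\kappa_2)\big)^T.
$$
It remains to substitute Definition \ref{def:hdet}.
\end{proof}

\begin{remark}
If $A$ is connected graded, then $\mu_A$ commutes with every graded automorphism, by its uniqueness. So, by Proposition \ref{prop:compute}(b), the graded Koszul case of Theorem \ref{thm:double} with $\kappa=0$ is \cite[Theorem 3.6]{CSW}. In general, $\mu_B=\id$ exactly when
$$
\det\varsigma=\mu_A,\qquad\J\hdet\varsigma=-\J^T,\qquad\J\dv_\varsigma\nu=(\kappa_1,\kappa_2)^T.
$$
\end{remark}

A \emph{bijective skew PBW extension} of $A$ is an algebra $B\supseteq A$ in which the ordered monomials in some elements $y_1,\dots,y_n$ form a left $A$-basis, and
$$
y_ia\in\sigma_i(a)y_i+A,\qquad y_jy_i\in c_{ij}y_iy_j+A+\sum\nolimits_sAy_s ,
$$
for automorphisms $\sigma_i$ and units $c_{ij}$ of $A$. The $c_{ij}$ need not be scalars.

\begin{corollary}\label{cor:PBW}
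A bijective skew PBW extension in $n$ variables of a skew Calabi-Yau algebra of dimension $d$ is skew Calabi-Yau of dimension $d+n$. Its Nakayama automorphism is given by Theorem \ref{thm:duality}(b) and \eqref{eq:one}.
\end{corollary}
\begin{proof}
Filter $B$ by degree in the $y_i$. By \cite[Theorems 2.2 and 2.3]{LR}, $G=A[z_1;\theta_1]\cdots[z_n;\theta_n]$, where $\deg z_i=1$ and the $\theta_i$ are graded automorphisms. So (R1) holds.

We show by induction on $n$ that (R2) and (R3) hold with $\ell=n$, and that $L$ has a two-sided basis. Write $G=G'[z;\theta]$. The exact sequence $0\to zG\to G\to G'\to0$ and change of rings give a long exact sequence of graded $A$-bimodules
$$
\cdots\to\Tor^{G'}_{i+1}(A,A)\to\Tor^{G'}_{i-1}(A,A)\oA zA\to\Tor_i^G(A,A)\to\Tor^{G'}_i(A,A)\to\cdots.
$$
The outer terms vanish in degrees at least $n$. This gives (R2), with $L=L'\oA zA$, where $L'$ is the bimodule attached to $G'$. The Rees isomorphism $\uExt^i_G(A,G)\cong\uExt_{G'}^{i-1}(A,G')(1)$ of graded vector spaces gives (R3).

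Finally, the matrix of the frame spanned by $1,y_1,\dots,y_n$ is triangular with automorphisms on the diagonal. So Lemma \ref{lem:one} applies.
\end{proof}

\subsection{Examples}

\begin{example}
Let $A=k[x]$ and $g,g_0\in A$. Define $B$ by
$$
y_1x=xy_2,\qquad y_2x=xy_1,\qquad y_2y_1+y_1y_2=g\,(y_1+y_2)+g_0.
$$
Modulo the first two relations, both sides of the third commute with $x$. So $B$ is a right double Ore extension by \cite[Lemma 1.10 and Proposition 1.11]{ZZ}. The anti-automorphism fixing $x,y_1,y_2$ gives the mirror conditions. Here $\det\varsigma=\id$, $\dv_\varsigma\nu=0$ and $\J=\hdet\varsigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Theorem \ref{thm:double} gives
$$
\mu_B(x)=x,\qquad\mu_B(y_1)=g-y_2,\qquad\mu_B(y_2)=g-y_1.
$$
Taking $g=x$ and $g_0=0$ shows that the tail contributes already for graded extensions of Koszul algebras.
\end{example}

\begin{example}\label{exa:sharp}
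One might hope that every twisted tensor product of two skew Calabi-Yau algebras with bijective twisting map is skew Calabi-Yau. This fails if either the filtration or the connected grading of $C$ is dropped. The algebras below belong to families studied in \cite{CG} and \cite{LN}. Assume $\operatorname{char}k\ne2$.

(a) Let $B=k\langle u,v\rangle/(uv)$, $x=u+v$ and $y=u-v$. The elements $v^su^{N-s}$ form a basis of $B_N$. The coefficient of $v^su^{N-s}$ in $x^iy^{N-i}$ is $1$ for $s\le i$ and $(-1)^{s-i}$ for $s>i$. Subtracting consecutive rows makes this matrix triangular with diagonal $1,2,\dots,2$. So $k[x]\otimes k[y]\to B$ is bijective, and by symmetry so is $k[y]\otimes k[x]\to B$.

The left trivial module has the resolution $0\to B\to B^{\oplus2}\to B$, with maps $b\mapsto(0,bu)$ and $(a,b)\mapsto au+bv$. So $\Ext^2_B(k,B)=B/uB$ is infinite-dimensional. If $B$ were skew Calabi-Yau, then $\Ext^*_B(k,B)\cong k\otimes_B\Omega_B$ would be one-dimensional.

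(b) Let $B=k\langle x,z\rangle/(x^2-1,z^2,xz+zx)$ be Sweedler's algebra, and put $y=x+z$. Then $y^2=1$. So $x$ and $y$ generate subalgebras $A$ and $C$ isomorphic to $k\times k$, which is Calabi-Yau of dimension zero. Both maps $A\otimes C\to B\leftarrow C\otimes A$ are bijective. But $B$ is self-injective and not semisimple. So it has infinite global dimension and is not skew Calabi-Yau.
\end{example}

\section{Proof of Proposition \ref{prop:compute} and Lemma \ref{lem:Q}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{prop:compute}]
(a) The bimodule $M\oA\cP_d=M\otimes A$ is free on the elements $v_j\otimes1$. By \eqref{eq:products}, the class $b(e\lambda_j)a$ is represented by the map $v_i\otimes1\mapsto\delta_{ij}\,a\otimes b$.

The class $\rho e$ is represented on $\cP_d\oA M=A\otimes M$ by $a\otimes m\mapsto a\otimes\rho(m)$. Composing with $\Xi_d$ gives $\rho e=\sum_{j,p}\rho(m_{jp})(e\lambda_j)a_{jp}$. By \eqref{eq:move},
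$$
\Theta_M(e)=\sum_{j,p}m_{jp}\otimes e\lambda_ja_{jp}=\sum_{i,j,p}m_{jp}\,\mu_A\big(\sigma_{ij}^{-T}(a_{jp})\big)\otimes e\lambda_i .
$$

(b) Let $W_i\subseteq A_1^{\otimes i}$ be the Koszul spaces of $A$, and let $\omega$ span $W_d$. As in \cite{CSW}, put $\sigma=\varsigma_{\mid A_1}$, and write $f\boxtimes g=(\sum_sf_{is}\otimes g_{sj})$ for matrices of linear maps. The Koszul bimodule resolution has terms $\cP_i=A\otimes W_i\otimes A$. Its differential moves the first letter into the left copy of $A$, and moves the last letter into the right copy with the sign $(-1)^i$.

Let $M=A\oplus Ay_1\oplus Ay_2$. Choose a graded lift $\Xi$ with $\Xi_0(y_j\otimes1)=1\otimes y_j$ for $j=0,1,2$. For degree reasons $\Xi$ is the identity on the subcomplex $A\oA\cP$, and for $x\in W_i$
$$
\Xi_i(Y\otimes x\otimes1)=1\otimes s_i(x)\otimes Y+1\otimes\delta_{i,r}(x)+\delta_{i,l}(x)\otimes1 .
$$
Here $s_i(x)\in M_{2\times2}(W_i)$, $\delta_{i,r}(x)\in(W_i\otimes A_1)^{\oplus2}$ and $\delta_{i,l}(x)\in(A_1\otimes W_i)^{\oplus2}$.

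We compare components in the chain map condition. The component in $A_1\otimes W_{i-1}\otimes(ky_1+ky_2)$ gives $s_i=\sigma\boxtimes s_{i-1}$, so $s_i=\sigma^{\boxtimes i}$. The components in $A_1\otimes W_{i-1}\otimes A_1$ and in $k\otimes W_{i-1}\otimes A_2$ give
\begin{align*}
\delta_{i,r}+(-1)^i\delta_{i,l}&=\sigma\boxtimes\delta_{i-1,r}+(-1)^i\delta_{i-1,l}\boxtimes\id,\\
(\id\otimes m_A)\delta_{i,r}&=\sigma^{\boxtimes i-1}\boxtimes\nu+(\id\otimes m_A)(\delta_{i-1,r}\boxtimes\id),
\end{align*}
where $m_A$ multiplies the last two letters. In particular $\delta_{1,r}=\delta_{1,l}$ lifts $\nu_{\mid A_1}$. These are the conditions that define the pairs of \cite[Lemma 2.8]{CSW}.

Write $\sigma^{\boxtimes d}(\omega)=S\omega$ with $S\in M_{2\times2}(k)$, and write $\delta_{d,r}(\omega)=\omega\otimes\delta_r$ and $\delta_{d,l}(\omega)=\delta_l\otimes\omega$. The inverse of the matrix $\left(\begin{smallmatrix}\id&0\\\nu&\varsigma\end{smallmatrix}\right)$ of $M$ has lower right block $\varsigma^{-T}$, and its value at $1$ is the identity matrix. So (a) gives
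$$
\Jac(y_i)=(SY)_i+\delta_{r;i}+\mu_A\Big(\sum\nolimits_j\varsigma^{-T}_{ij}(\delta_{l;j})\Big).
$$
By \cite[Theorem 1.8 and Definition 3.2]{CSW}, $S$ is the homological determinant used there, and the last two terms form the $\varsigma$-divergence defined there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Let $N$ be admissible, with a finite resolution $\cP$. Since $B$ is projective over $A$ on both sides, $B\oA\cP\oA B$ is a finite resolution of $B\oA N\oA B$. We have an isomorphism of complexes of $B$-bimodules
\begin{equation}\label{eq:induce}
B\oA\cP^\vee\oA B\to\Hom_{A^{\mathrm e}}(\cP,B\otimes B),\qquad b\otimes f\otimes b'\mapsto\big(p\mapsto f'(p)b'\otimes bf''(p)\big).
\end{equation}
By Lemma \ref{lem:D}, $\Ext^q_{B^{\mathrm e}}(B\oA N\oA B,B\otimes B)$ is therefore zero for $q\ne d$ and equals $B\oA D(N)\oA B$ for $q=d$.

By Lemma \ref{lem:res}, $B$ has a bounded resolution by such induced bimodules. So $B$ has a finite resolution. The hypercohomology spectral sequence has a single nonzero row, namely $Q$, which gives $\Ext_{B^{\mathrm e}}^{d+i}(B,B\otimes B)\cong H^i(Q)$.

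It remains to compute the differential. The unnormalized complex $B\oA\widetilde K_\bullet\oA B$ maps onto the normalized one, and the dual map is the inclusion
$$
Q^i\subseteq B\oA\Omega\oA\Hom({}_A\widetilde K_i,{}_AB).
$$
So we may dualize the faces of the unnormalized complex one at a time. The duals are $B$-bimodule maps, so it suffices to evaluate them on $\xi=e\phi\in D(N)$, where $N=\widetilde K_i$ and $\phi\in N^l$. Let $f\in\cP^\vee$ represent $\xi$.

\emph{The inner faces.} For $1\le q\le i$, the face is induced by the $A$-bimodule map $d_q$. By naturality, its dual sends $e\phi$ to $e(\phi\circ d_q)$.

\emph{The first face.} It is the restriction to $\widetilde K_{i+1}$ of the map
$$
F_\ell\oA N\to B\oA N\oA B,\qquad m\otimes x\mapsto m\otimes x\otimes1.
$$
The same formula lifts this map to the resolutions. Choose $v_j\in F_\ell$ and $\eta_j\in F_\ell^l$ with $m=\sum_j\eta_j(m)v_j$ for all $m\in F_\ell$. The pullback of $f$ is
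$$
m\otimes p\mapsto mf'(p)\otimes f''(p)=\sum\nolimits_j\eta_j(mf'(p))v_j\otimes f''(p).
$$
By \eqref{eq:products} and \eqref{eq:induce}, it represents $\sum_j1\otimes e(\phi\eta_j)\otimes v_j$. As a map to $B$, the element $\sum_j(\phi\eta_j)\otimes v_j$ is $m\otimes x\mapsto m\phi(x)$. This is the first term of $\partial_0\phi$.

\emph{The last face.} It is the restriction of the map
$$
N\oA F_\ell\to B\oA N\oA B,\qquad x\otimes m\mapsto1\otimes x\otimes m.
$$
With right dual bases $(m_j,\rho_j)$ of $F_\ell$, the pullback of $f$ is
$$
p\otimes m\mapsto f'(p)\otimes f''(p)m=\sum\nolimits_jf'(p)\otimes m_j\rho_j(f''(p)m).
$$
By \eqref{eq:products}, \eqref{eq:induce} and \eqref{eq:Theta}, it represents
$$
\sum\nolimits_jm_j\otimes\rho_j(e\phi)=\Theta_{F_\ell}(e)\,\phi=1\otimes e(\lambda_0\phi)+\sum\nolimits_\alpha u_\alpha\otimes e_\alpha(\chi_\alpha\phi).
$$

The alternating sum of these contributions is \eqref{eq:diff}.
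\end{proof}

\end{document}
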